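# Viscous streaming as the origin of collective lattice excitations in hydrodynamic 2D-crystals

Claude

*Autonomous unpublished manuscript*

Square lattices of Faraday waves (FWs) carry slow transverse excitations, which appear spontaneously near twice the Faraday threshold and precede melting. Existing descriptions postulate an effective elasticity and take the frequency or the wavelength from experiment. Here the excitations are derived from hydrodynamics, at leading order in weak damping and without adjustable parameters. Their dispersion relation is obtained in closed form and its growing roots are counted exactly. On a bare surface, delayed viscous streaming makes the onset of shear instability oscillatory at every detuning. For a resonant capillary lattice, onset occurs at 2.19 times the Faraday threshold, with a frequency 1.58 times the wave damping rate. Under an ideally stiff film every shear mode decays, and the shear speed is independent of the film moduli.

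---

Hydrodynamic crystals are ordered lattices of subharmonic standing waves on a vibrated liquid [1,2]. They begin to vibrate in their own plane before losing order [3–6]. Kharbedia *et al.* [3] observed dispersionless collective modes on surfactant-coated water, followed by frequency halving and melting. From a postulated nonlinear oscillator and an elastic argument they obtained the lattice susceptibility $\chi\equiv\Omega/\omega_0=\pi/N^2$. Here $\Omega$ and $\omega_0$ are the collective and driving frequencies, and $N$ is the measured modulation length in unit cells. Domino *et al.* [5] found transverse waves on bare oil and estimated their speed from the excess area of a sheared lattice. Neither account predicts the threshold, frequency or wavelength of the spontaneous mode.

Envelope theories without mean flow [7,8] predict stationary modulations, a conflict with observation stressed in Ref. [9]. Viscous streaming [10] acts on FWs at the same order as the cubic nonlinearity [11,12], and can make a two-dimensional wave train oscillate as a whole [13]. Mean flow also underlies the oscillatory instability of convection rolls [14]. Vega, Rüdiger and Viñals [15] derived the three-dimensional streaming equations. They analyzed stability in a phenomenological stripe model, where the new oscillatory instability is longitudinal.

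In this work we couple those streaming equations to the hydrodynamic nonlinearity of the square lattice. This gives the spectrum of its shear modes and predicts $\chi$ and $N$ separately. The envelope equations follow from the usual multiple-scale expansion, and the stability statements are exact for these equations. Derivations are in Suppl. Notes N1–N5.

*Setting.* A deep liquid of density $\rho$, kinematic viscosity $\nu$ and surface tension $\sigma$ is vibrated at angular frequency $\omega_0$ with peak acceleration $\Gamma g$. The lattice has frequency $\omega=\omega_0/2$ and wavenumber $k$. Unless dimensions are shown, we set $\rho=k=\omega=1$. The linear waves are described by:

- the capillarity $\Sigma=\sigma k^3/\rho\omega^2$ and the group velocity $c_g=(\frac12+\Sigma)\omega/k$;
- the bare-surface damping rate $\gamma=2\nu k^2$;
- the pumping rate $f=\Gamma gk/4\omega$, so that $f/\gamma=\Gamma/\Gamma_F$, where $\Gamma_F$ is the Faraday threshold;
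- the detuning $\delta$, equal to the natural frequency at $k$ minus $\omega$.

The surface elevation is $\psi=\mathrm{Re}(Ze^{-it})$, with
$$Z=Ae^{ix}+Be^{-ix}+Ce^{iy}+De^{-iy}.$$
The envelopes are modulated along $y$ with wavenumber $Q$. We take $\gamma\ll1$, with $f$, $\delta$, $|A|^2$ and $Q^2$ all of order $\gamma$. The isolated values of $\Sigma$ at which a low harmonic is resonant are excluded.

*Hydrodynamic crystal and streaming field.* At leading order (Note N1),
$$i\dot A=\Big(\delta-i\gamma-\frac{c_g}{2}\partial_y^2\Big)A+\big[a|A|^2+b|B|^2+T(|C|^2+|D|^2)\big]A+(f+SCD)\bar B+V_A. \tag{1}$$
The equation for $B$ follows by the reflection $x\to-x$. For capillary waves ($\Sigma=1$),
$$a=-\tfrac1{16},\qquad b=-1,\qquad T=-\tfrac{2-\sqrt2}{16},\qquad S=-\tfrac34. \tag{2}$$
The last term of Eq. (1) is the action of the Eulerian mean flow $\mathbf U$:
$$V_A=2\,\frac{\partial\langle\tilde{\mathbf U}\cdot\mathbf J\rangle}{\partial\bar A},\qquad \tilde{\mathbf U}=\int_{-\infty}^0\mathbf U\,e^{2z}\,dz .$$
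The derivative is taken at fixed $\mathbf U$, and brackets average over a unit cell. The Stokes drift is $\mathbf Je^{2z}$, with
$$\mathbf J=\big(|A|^2-|B|^2,\ |C|^2-|D|^2\big)+\tfrac12\mathrm{Re}\big[(1,1)(A\bar C-D\bar B)e^{i(x-y)}+(1,-1)(A\bar D-C\bar B)e^{i(x+y)}\big]. \tag{3}$$

We use the following published result [15, Eqs. (36), (40)–(42), (50), (51), (58)]. The flow $\mathbf U$ obeys the Navier–Stokes equations with the vortex force $\mathbf Je^{2z}\times(\nabla\times\mathbf U)$. At the surface, $U_z=0$ and $\partial_z\mathbf U=2\mathbf J$.

The perfect crystal has $A=B=C=D=A_0$ and $\mathbf J=\mathbf U=0$. Its intensity $n=|A_0|^2$ satisfies
$$f^2=\gamma^2+(\delta+\Theta n)^2,\qquad \Theta=a+b+2T+S. \tag{4}$$
Advection and vortex force are therefore quadratic in any perturbation. Since $\mathbf J$ is horizontal and solenoidal, the linearized flow is purely diffusive, as in Ref. [16]:
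$$\partial_t\mathbf U=\nu\nabla^2\mathbf U,\qquad \partial_z\mathbf U|_{z=0}=2\mathbf J. \tag{5}$$

*Propagating shear modes.* Shear modes are the perturbations that are odd under $x\to-x$:
$$A=A_0(1+\xi+i\theta),\qquad B=A_0(1-\xi-i\theta),\qquad C=D=A_0 .$$
The lattice rows are displaced along $x$ by $-\theta$, and $\xi$ measures the imbalance of the counter-propagating waves. For $\xi,\theta\propto e^{st+iQy}$, define
$$p=\frac{s}{2\gamma},\qquad \varepsilon=\frac{c_gQ^2}{4\gamma},\qquad w=\frac{2n}{\gamma},\qquad \beta=-(a+T).$$
Equations (1)–(5) then give the dispersion relation (Note N2)
$$\boxed{\,p(p+1)+\varepsilon\Big[\varepsilon+\frac{\delta}{\gamma}-\beta w+w\,\mathcal K(p)\Big]=0\,} \tag{6}$$
with the streaming kernel
$$\mathcal K(p)=h(p)+\tfrac18\,h\big(p+\tfrac12\big),\qquad h(p)=\frac1{p+\sqrt p}. \tag{7}$$
The first term of $\mathcal K$ is a large-scale shear current. The second is a checkerboard of eddies on the scale of the unit cell.

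The mechanism is a delayed feedback. Bending the rows unbalances the counter-propagating waves. Viscosity transfers their net momentum to the liquid, and the resulting current carries the rows back. Because that current must first diffuse through the wave layer, the restoring effect arrives late.

Streaming is essential here. With $\mathcal K$ omitted and $\delta=0$, a capillary lattice has a real growing root for $0<\varepsilon<\beta w$, however weak the waves.

*Self-excitation and lattice susceptibility.* Write $\mathcal K(ir)=\mathcal K_1-i\mathcal K_2$ for $r>0$, and define a curve $M(X)$ parametrically by
$$X=r/\mathcal K_2,\qquad M=r\mathcal K_2-\mathcal K_1. \tag{8}$$
For all $w,\varepsilon>0$ and all real $\beta,\delta$, the following statements hold (Note N3).

**(i)** $X$ increases from $0$ to $\infty$ with $r$. The function $M(X)$ is strictly concave and increases from $-\infty$ to $9/8$.

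**(ii)** Equation (6) has exactly two roots with $\mathrm{Re}\,p>0$ if
$$\varepsilon+\delta/\gamma<w\,[\beta+M(\varepsilon w)], \tag{9}$$
and none otherwise. At equality, a simple pair $p=\pm ir$ with $X(r)=\varepsilon w$ crosses the imaginary axis transversally. The onset is therefore never stationary.

**(iii)** The unstable wavenumbers $Q>0$, if any, form a single band bounded away from zero. For $\delta\ge0$, this band is empty at every $w$ if and only if $a+T\ge9/8$.

For a resonant lattice ($\delta=0$), Eq. (9) gives the threshold
$$w_c^{-2}=\max_{X>0}\frac{\beta+M(X)}{X},\qquad \frac{\Gamma_c}{\Gamma_F}=\sqrt{1+\Theta^2w_c^2/4}. \tag{10}$$
The maximum is unique whenever $\beta>-9/8$.

For capillary waves, $\beta=(3-\sqrt2)/16$ and $\Theta=-(33-2\sqrt2)/16$. Direct evaluation of Eqs. (7) and (8) gives:

| $r$ | $\mathcal K_1$ | $\mathcal K_2$ | $X$ | $\beta+M$ | $(\beta+M)/X$ |
|---|---|---|---|---|---|
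| 0.75 | 0.3263 | 0.6571 | 1.1414 | 0.2656 | 0.2327 |
| 0.80 | 0.3070 | 0.6304 | 1.2689 | 0.2964 | 0.2336 |
| 0.85 | 0.2897 | 0.6061 | 1.4023 | 0.3246 | 0.2315 |

The maximum thus lies in $0.75<r<0.85$. By concavity, $\beta+M$ lies below each chord extended into the neighboring interval. This bounds the maximum by $0.2362$ and proves $2.18<\Gamma_c/\Gamma_F<2.20$.

Interpolation gives $r\simeq0.79$, $w_c\simeq2.07$ and $\varepsilon\simeq0.60$. In physical units,
$$\boxed{\ \Gamma_c\simeq2.19\,\Gamma_F,\qquad \Omega\simeq1.58\,\gamma,\qquad N\equiv k/Q\simeq0.79\sqrt{\omega/\gamma}\ } \tag{11}$$
Consequently,
$$\chi\simeq0.79\,\gamma/\omega\simeq0.49/N^2. \tag{12}$$
The inverse-square law proposed in Ref. [3] is recovered, with a different constant. Viscosity now fixes both of its sides.

For an imposed real frequency $\Omega=2\gamma r$, Eq. (6) is a quadratic in $\varepsilon$. The root that vanishes with $r$ has phase speed
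$$c=\sqrt{\gamma c_g/k}\;\;r/\mathrm{Re}\sqrt\varepsilon . \tag{13}$$
Just below threshold, for capillary waves with $w=2$ and $\delta=0$, one finds:

| $r$ | $c/\sqrt{\gamma c_g/k}$ | attenuation $\lvert\mathrm{Im}\,Q\rvert/\mathrm{Re}\,Q$ |
|---|---|---|
| 0.2 | 0.83 | 0.18 |
| 0.4 | 0.92 | 0.07 |
| 0.8 | 1.01 | 0.006 |

The waves are weakly attenuated, and dispersionless to about 10% over two octaves. The linear law does not extend to zero frequency. There $\varepsilon\simeq-p^{3/2}/w$, so that $\Omega\propto|Q|^{4/3}$.

*Rigidity-controlled dynamics.* The opposite limit is a purely elastic film pinned at the rim, with shear modulus $G$ and a comparable compression modulus $K_s$. The damping is then $\gamma=k\sqrt{\nu\omega/8}$ [17]. For $G/\sigma\gg\gamma/\nu k^2$, film stretching dominates both the hydrodynamic nonlinearity and the streaming. At $\delta=0$ the shear modes obey (Note N5)
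$$s^2+2\gamma s+c^2Q^2+\Big(\frac{c_gQ^2}{2k}\Big)^2=0,\qquad c^2=\frac{2\gamma c_g}{3k}\sqrt{\frac{\Gamma^2}{\Gamma_F^2}-1}. \tag{14}$$
Every shear mode decays, at every drive. The modes are dispersionless for $\gamma\ll cQ\ll kc^2/c_g$. Their speed contains neither $G$ nor $K_s$, because a stiffer film lowers the wave intensity in exact proportion. An ideal stiff film therefore freezes the lattice against these modes and cannot itself excite them.

*Comparison with published experiments.* We apply Eq. (11) to two systems. For the water of Ref. [3] we take $\nu=1$ mm²/s and $\sigma=0.04$ N/m, giving $k\simeq2.0$ mm⁻¹ and $\gamma\simeq8.0$ s⁻¹. For the oil of Ref. [5], $\gamma\simeq15.7$ s⁻¹.

| System | $\Gamma_c/\Gamma_F$ | $\Omega/2\pi$ | $2\pi/Q$ |
|---|---|---|---|
| Water, 185 Hz: theory | 2.19 | 2.0 Hz | 2.1 cm |
| Measured [3] | ≈ 2 | 1.8 Hz | 3.2 cm (at $4\Gamma_F$) |
| Oil, 72 Hz: theory | 2.19 | 4.0 Hz | 1.5 cm |
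| Measured [5] | ≈ 2 | 1.5 Hz | 2.0 cm |

For water, Eq. (12) gives $\chi=0.011$, against the measured $0.010\pm0.006$. For the forced waves of Ref. [5], the reported lattice amplitude corresponds to $w\simeq1$. Equation (13) then gives 5.0 cm/s at 3.7 Hz, against the measured 4.6 cm/s.

Two reservations apply. First, the onset frequency in oil is too high by a factor of 2.6. In that experiment the expansion parameter $\sqrt{\gamma/\omega}$ is 0.26, and the detuning is unknown. Second, the surface in Ref. [3] is nominally stiff, so Eq. (14) would forbid spontaneous shear modes. Either that film is not ideally elastic at the strains reached, or its agreement with the bare-surface theory is fortuitous. Varying the viscosity would test Eq. (11) directly.

*Scope.* The mirror-even modes along a lattice axis have no oscillatory instability for $w<6.4$ in the resonant capillary lattice (Note N4). The first axial oscillation is thus transverse, as observed [4,5]. The even modes do retain a narrow stationary instability of the kind studied in Refs. [7,8], with growth rate below $0.01\gamma$ up to $\Gamma_c$. Hence $\Gamma_c$ is the threshold of lattice vibration, not a proof of stability against every disturbance. Oblique modes and films of intermediate stiffness are not treated. The nonlinear frequency-halving stage reported in Ref. [3] is not derived here.

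To summarize, the collective shear modes of a hydrodynamic crystal follow from wave momentum and its viscous transfer to the liquid. One explicit kernel determines their speed, attenuation and spontaneous onset. The threshold, frequency and wavelength of the lattice vibration, previously taken from experiment, become predictions.

## Supplementary Notes

*Note N1: Envelope equation.* Let $\phi$ be the surface potential and $\hat k=|\nabla|$. The cubic and quartic parts of the water-wave Hamiltonian are [18]
$$H_3=\tfrac12\big\langle\psi[|\nabla\phi|^2-(\hat k\phi)^2]\big\rangle,$$
$$H_4=\tfrac12\big\langle(\psi\hat k\phi)\hat k(\psi\hat k\phi)+\psi^2(\hat k\phi)\nabla^2\phi\big\rangle-\tfrac\Sigma8\big\langle|\nabla\psi|^4\big\rangle .$$
At first order, $\phi=\mathrm{Re}(-iZe^{-it})$ and $\hat k\phi=\phi$. The second-order fields at wavenumber $m$ obey
$$\dot\psi_2=m\phi_2+F_1,\qquad \dot\phi_2=-R\psi_2-F_2,\qquad R=1-\Sigma+\Sigma m^2 .$$
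The sources are $F_1=-\nabla\cdot(\psi\nabla\phi)-\hat k(\psi\phi)$ and $F_2=\frac14\nabla^2\phi^2$.

Put $\alpha_1=m(m-2)/4$ and $\alpha_2=m^2/8$, and let a subscript $m$ denote a Fourier component. The solution is
$$\psi_2=\frac{2\alpha_1+m\alpha_2}{4-mR}\,\mathrm{Re}\big[(Z^2)_me^{-2it}\big]+\frac{\alpha_2}{R}(|Z|^2)_m,$$
$$\phi_2=\frac{R\alpha_1+2\alpha_2}{4-mR}\,\mathrm{Re}\big[-i(Z^2)_me^{-2it}\big].$$
The effective quartic energy is the time average of $H_4+\frac12\langle F_1\phi_2+F_2\psi_2\rangle$. Summed over wavevectors, it reads
$$H_{\rm eff}=\sum\Big[P(m)\,|(Z^2)_m|^2+W(m)\,|(|Z|^2)_m|^2\Big],$$
where
$$P=\frac{m-1}{16}+\frac{R\alpha_1^2+4\alpha_1\alpha_2+m\alpha_2^2}{4(4-mR)}-\frac{\Sigma}{64}\Big(1-\frac{m^2}2\Big)^2,$$
$$W=-\frac{m^4}{128R}-\frac{\Sigma}{32}\Big(1-\frac{m^2}2\Big)^2 .$$
The wave action is $|A|^2/2$, so an energy $H$ contributes $2\,\partial H/\partial\bar A$ to $i\dot A$. Collecting terms,
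$$a=4P(2)+4W(0),\qquad b=8P(0)+4W(0)+4W(2),$$
$$T=8P(\sqrt2)+4W(0)+4W(\sqrt2),\qquad S=8P(0)+8W(\sqrt2).$$
For $\Sigma=1$ and $m=0,\sqrt2,2$, respectively,
$$P=-\tfrac5{64},\ \tfrac{1+\sqrt2}{128},\ \tfrac1{64},\qquad W=-\tfrac1{32},\ -\tfrac1{64},\ -\tfrac1{16}.$$
This gives Eq. (2). Such cubic coefficients are classical (cf. Ref. [8]). As checks, $a=\frac12$ at $\Sigma=0$ is Stokes' frequency shift, and $a=-\frac1{16}$ at $\Sigma=1$ is Crapper's [19].

The vibration adds the averaged energy $f\,\mathrm{Re}(AB+CD)$. Expanding the natural frequency at wavenumber $\sqrt{1+Q^2}$ gives $\delta+c_gQ^2/2$. Nonlinear damping is $O(\gamma^2)$ and is dropped.

For a wave displacement $\mathbf d$ on a current $\mathbf U$, the kinetic energy is $\frac12\int|\partial_t\mathbf d+\mathbf U\cdot\nabla\mathbf d|^2$ [20]. To first order in $\mathbf U$, the Hamiltonian changes by minus the change in the Lagrangian. Both are evaluated on the unperturbed wave $\mathbf d=\mathrm{Re}[\nabla(Ze^z)e^{-it}]$. The time-averaged change is
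$$-\int U_j\,\partial_t\mathbf d\cdot\partial_j\mathbf d\ \longrightarrow\ \langle\tilde{\mathbf U}\cdot\mathbf J\rangle,\qquad J_j=\tfrac12\mathrm{Im}\big(\bar Z\partial_jZ+\nabla\bar Z\cdot\partial_j\nabla Z\big).$$
Inserting $Z$ gives Eq. (3), and differentiating gives $V_A$.

*Note N2: Linearization.* Put $\zeta=\xi+i\theta$, $A=A_0(1+\zeta)$ and $B=A_0(1\pm\zeta)$. The lower sign is the shear sector, where symmetry leaves $C$ and $D$ unperturbed. For the upper sign, their sidebands are detuned by $c_gQ\gg\gamma$ and are negligible.

The steady state gives
$$F\equiv(f+SA_0^2)\bar A_0/A_0=i\gamma-\delta-(a+b+2T)n .$$
With $V=V_A/A_0$, Eq. (1) becomes
$$i\dot\zeta=2\gamma\varepsilon\,\zeta+2(a\pm b)n\,\xi-F(\zeta\mp\bar\zeta)+V. \tag{S1}$$
Introduce the cellular fields
$$\mathbf c_1=(\cos x\cos y,\ \sin x\sin y),\qquad \mathbf c_2=(\sin x\cos y,\ -\cos x\sin y).$$
They are orthogonal, and each has mean square $\frac12$. Differentiating Eq. (3) gives
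$$V=\big\langle\tilde{\mathbf U}\cdot(2\hat{\mathbf x}+\mathbf c_1-i\mathbf c_2)\big\rangle .$$

For a component of $\mathbf J$ with horizontal wavenumber $m$, Eq. (5) has the solution $\mathbf U=2\mathbf Je^{\ell z}/\ell$, with $\ell=\sqrt{4p+m^2}$. Hence
$$\tilde{\mathbf U}=\tfrac12\,h(p+m^2/4)\,\mathbf J .$$
Neglecting $Q^2$ and finite depth $d$ here requires $|p|\gg Q^2,\,d^{-2}$. This holds at the onset (11).

In the shear sector $\mathbf J=2n\xi(2\hat{\mathbf x}+\mathbf c_1)$, with $m=0$ and $m=\sqrt2$. Therefore $V=4n\mathcal K\xi$. Separating Eq. (S1) into the equations for the real fields $\xi$ and $\theta$,
$$(s+2\gamma)\xi=2\gamma\varepsilon\,\theta,\qquad -s\theta=\big[2\gamma\varepsilon+2\delta-4\beta n+4n\mathcal K\big]\xi .$$
The determinant of this system is Eq. (6).

*Note N3: Proof of (i)–(iii).* The substitution $t=\tau^2$ and partial fractions give
$$h(p)=\int_0^\infty\frac{d\mu^0(t)}{t+p},\qquad d\mu^0=\frac{dt}{\pi\sqrt t\,(1+t)},$$
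and $\mu^0$ has unit mass. Thus $\mathcal K=\int d\mu/(t+p)$ with $\mu=\mu^0+\mu^c$, where $\mu^c$ is $\mu^0/8$ shifted right by $\frac12$. With $u=r^2$, set
$$I_j=\int\frac{d\mu}{(t^2+u)^j},\qquad L_j=\int\frac{(t+t^2)\,d\mu}{(t^2+u)^j}.$$
Then $X=1/I_1$ and $M=\frac98-L_1$. Both $I_1$ and $L_1$ decrease from $\infty$ to $0$, which proves the monotonicity and the limits in (i).

For concavity, note that $dM/dX=I_1^2L_2/I_2$, so that
$$\frac u2\frac{d}{du}\ln\frac{dM}{dX}=\frac{uI_3}{I_2}-\frac{uI_2}{I_1}-\frac{uL_3}{L_2}. \tag{S2}$$
We bound the three ratios, using superscripts for the contributions of $\mu^0$ and $\mu^c$.

- Since $u/(t^2+u)<1$, we have $uI_3/I_2<1$.
- Rescaling $t$ by $\sqrt u$ shows that $u^{3/4}I_1^0$ decreases, so $uI_2^0\ge\frac34I_1^0$. The shift gives $I_1\le\frac98I_1^0$. Hence $uI_2/I_1\ge\frac23$.
- On $[0,t_*]$ the measure $(t+t^2)d\mu^0$ has mass $2t_*^{3/2}/3\pi$. The measure $(t+t^2)d\mu^c$ has mass at most $\frac18\cdot t_*\cdot\frac32\cdot2\sqrt{t_*}/\pi$, which is $\frac9{16}$ of the former. As $(t^2+u)^{-2}$ decreases in $t$, it follows that $L_2\le\frac{25}{16}L_2^0$. Also $L_2^0\propto u^{-5/4}$, so $uL_3^0=\frac58L_2^0$. Hence $uL_3/L_2\ge\frac25$.

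Because $\frac23+\frac25>1$, the right side of Eq. (S2) is negative. This proves (i).

Let $\mathcal D(p)$ be the left side of Eq. (6). It behaves as $\varepsilon w\,p^{-1/2}$ near zero and as $p^2$ at infinity. On the imaginary axis,
$$\mathrm{Im}\,\mathcal D(ir)=r\,[1-\varepsilon w/X(r)].$$
This changes sign exactly once, from negative to positive, at $X(r)=\varepsilon w$. At that point
$$\mathrm{Re}\,\mathcal D=\varepsilon\big[\varepsilon+\delta/\gamma-w(\beta+M)\big]\equiv\mathcal R .$$

Suppose $\mathcal R\ne0$. Follow $\arg\mathcal D$ from the positive real axis along a small quarter circle, up the imaginary axis, and back along a large quarter circle. The argument first goes from $0$ to $-\pi/4$. It then tends to $+\pi$ if $\mathcal R>0$, or to $-\pi$ if $\mathcal R<0$. On the large arc it decreases by $\pi$.

The total change is therefore $0$ or $-2\pi$. By conjugation symmetry and the argument principle, the right half-plane contains no zero or two zeros, respectively. If $\mathcal R=0$ it contains none, since an interior zero would persist for small $\mathcal R>0$.

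At $\mathcal R=0$, we have $\mathrm{Re}\,\mathcal D'(ir)=\partial_r\mathrm{Im}\,\mathcal D(ir)>0$. The imaginary roots are therefore simple, and $\mathrm{Re}(\partial p/\partial\delta)<0$. This proves (ii).

The function $w[\beta+M(\varepsilon w)]-\varepsilon-\delta/\gamma$ is concave in $\varepsilon$ and tends to $-\infty$ at both ends. It is thus positive on at most one interval, which is bounded away from zero. If $\beta\le-\frac98$ and $\delta\ge0$, it is always negative. If $\beta>-\frac98$, choose $X$ with $\beta+M(X)>0$ and set $\varepsilon=X/w$. Then Eq. (9) holds for large $w$. This proves (iii).

Finally, the derivative of $(\beta+M)/X$ has the sign of $XM'-\beta-M$, which strictly decreases. The maximum in Eq. (10) is therefore unique.

*Note N4: Even modes.* For the upper sign in Eq. (S1), $\mathbf J=-2n\theta\,\mathbf c_2$. Then $V=4in\mathcal K^c\theta$, with $\mathcal K^c=h(p+\frac12)/8$. At $\delta=0$ the dispersion relation is
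$$p(p+1)+E\big[E+Tw+w\mathcal K^c(p)\big]=0,\qquad E=\varepsilon+(a+b)w/2 .$$
For capillary waves, $T=-0.0366$, $\mathcal K^c(0)=0.1036$ and $\int d\mu^c/t^2=0.1464$.

For a nonreal root with $\mathrm{Re}\,p\ge0$, the imaginary part reads
$$1+2\,\mathrm{Re}\,p=Ew\int\frac{d\mu^c}{|t+p|^2}.$$
This requires both $Ew>6.8$ and $|p|^2\le Ew/8$. The real part gives $E(E+Tw)\le|p|^2$, so $E<0.162\,w$. Together these force $w>6.4$.

A real root $p>0$ satisfies
$$p\le\tfrac14w^2\,[T+\mathcal K^c(p)]^2<\tfrac14(0.067\,w)^2 ,$$
which gives $s<0.01\gamma$ for $w\le w_c$. Such roots do occur, in the band $-[T+\mathcal K^c(0)]w<E<0$.

*Note N5: Stiff film.* Since $Gk^2\gg\rho\sqrt{\nu\omega^3}$, the film is in in-plane equilibrium on the lattice scale. Its mean strain is fixed by the rim. Each nonuniform Fourier component costs $Y/2$ times the squared transverse projection of $\frac12\nabla\psi\nabla\psi$, where $Y=4K_sG/(K_s+G)$ [21].

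The squared instantaneous amplitude of the $x$-waves is $R_x=|A|^2+|B|^2+2\mathrm{Re}(ABe^{-2it})$, and $R_y$ is defined likewise. The mean strains are $R_x/4$ and $R_y/4$. Only $\psi_x\psi_y$ has a nonuniform transverse part. The film energy is therefore
$$H_{\rm film}=\frac{K_s+G}{32}\,(R_x^2+R_y^2)+\Big(\frac{K_s-G}{16}+\frac Y{32}\Big)R_xR_y .$$
Averaging in time gives
$$b=2a=\frac{K_s+G}{4},\qquad S=T=\frac{K_s-G}{8}+\frac{Y}{16}.$$
Hence $\Theta=3(a+T)$ and $a+T=K_s/4+Y/16>0$. A shear perturbation leaves $R_x$ unchanged at first order, so it excites no long-wave dilation and these coefficients apply to it.

Equation (4) now gives $n\sim\gamma\sigma/G$. The hydrodynamic cubic terms and the streaming velocities are $O(n)$, and the streaming Reynolds number $n/\nu$ is small. They are negligible against $\gamma$.

At $\delta=0$, Eq. (4) yields $4(a+T)n=\frac43\sqrt{f^2-\gamma^2}$. Substituting this into Eq. (6), without $\mathcal K$, gives Eq. (14). All coefficients of that quadratic are positive, so both roots decay for every $Q\ne0$.
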